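\documentclass[11pt]{article}

\title{\sc\vskip-1.0em Completely bounded norms of representations of Fourier algebras, and derived length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{sectsty}
\allsectionsfont{\sc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcounter{pulse}
\numberwithin{pulse}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{fact}{Fact}
\newtheorem{lem}[pulse]{Lemma}
\newtheorem*{qustar}{Question}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[pulse]{Definition}
\newtheorem*{remstar}{Remark}

\newcommand{\FA}{\operatorname{A}}
\newcommand{\FS}{\operatorname{B}}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bdd}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Cplx}{{\mathbb C}}
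\newcommand{\Ex}{{\mathbb E}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\wreg}{w^{\rm reg}}
\newcommand{\wsgn}{w^{\rm sgn}}
\newcommand{\dt}[1]{{\sf#1}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\cbnorm}[1]{\norm{#1}_{\rm cb}}

\begin{document}
\maketitle

\begin{abstract}
We compute how far a bounded representation of a Fourier algebra $\FA(G)$ can be from being completely bounded. Suppose that $G$ is connected, or is a Zariski-connected linear group over any field, and has derived length $\ell\leq\infty$. Then for each $t>1$, the largest completely bounded norm of a representation of norm at most $t$ is exactly $t^{2\ell-1}$, and the similarity degree for bounded representations is $2\ell$. For arbitrary locally compact groups we give upper and lower bounds of the same form. A nilpotent example shows that the natural extension of the formula to all groups is false.

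\bigskip\noindent 2020 MSC: 43A30 (primary); 46L07, 20F16 (secondary)
\end{abstract}

\section{Representations of the Fourier algebra}\label{s:intro}

Throughout, $G$ is a nontrivial locally compact group. Its Fourier algebra $\FA(G)$, defined by Eymard~\cite{Eym}, is given the operator space structure dual to that of $\VN(G)$; see~\cite{ER}. By a \dt{representation} of $\FA(G)$ we mean a bounded, possibly degenerate homomorphism $\phi:\FA(G)\to\Bdd(\cH)$, where $\cH$ is a Hilbert space.

Completely bounded representations are similar to $*$-representations if $G$ is a SIN group, by work of Brannan and Samei~\cite{BS}, or if $G$ is amenable, by work of Lee, Samei and Spronk~\cite{LSS}. Complete boundedness is automatic for virtually abelian groups. On the other hand, Choi and Samei \cite[Theorem~1]{CS} used Leinert sets to construct a representation which is not completely bounded whenever $G$ has a closed, discrete, nonabelian free subgroup. They asked whether such representations exist for amenable groups, and whether their norms can be close to~$1$. Both problems are special cases of the following one.

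\begin{qustar}
Given $t>1$, what is the value of
$\beta_G(t)=\sup\{\cbnorm{\phi}:\norm{\phi}\leq t\}$?
\end{qustar}

Define $\gamma_G(t)$ in the same way, but compute the completely bounded norm with the matrix norms of $C_0(G)$. By Paulsen's similarity theorem \cite[Chapter~9]{Pau}, applied to the unitization, this second norm of a nonzero $\phi$ is within a factor $3$ of the infimum of $\norm{T}\norm{T^{-1}}$ over all $T$ which make $T\phi(\cdot)T^{-1}$ a $*$-representation. So the growth exponent of $\gamma_G$ is the \dt{similarity degree} of $\FA(G)$ for bounded representations, in the spirit of Pisier~\cite{Pis}. Taking direct sums shows that both suprema are attained. In particular, $\beta_G(t)=\infty$ means that some representation of norm at most $t$ is not completely bounded.

Our main result computes both functions for several large classes of groups. A nonsolvable group is said to have derived length $\infty$, and $t^\infty=\infty$.

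\begin{thm}\label{t:exact}
Suppose that $G$ has a nontrivial subgroup $H$, of finite index $m$, which is of one of the following kinds:
\begin{itemize}
\item[(a)] a connected locally compact group;
\item[(b)] a Zariski-connected linear group over some field;
\item[(c)] a residually torsion-free nilpotent group;
\item[(d)] an infinite direct power, restricted or not, of some group.
\end{itemize}
Let $\ell$ be the derived length of $H$. Then, for every $t>1$,
\[ t^{2\ell-1}\leq\beta_G(t)\leq m\,t^{2\ell-1}
\qquad\text{and}\qquad t^{2\ell}\leq\gamma_G(t)\leq m\,t^{2\ell}. \]
In particular, if $G$ itself is of one of these kinds, then $\beta_G(t)=t^{2\ell-1}$ and $\gamma_G(t)=t^{2\ell}$.
\end{thm}

The theorem applies to every infinite linear group. For the Heisenberg group and the connected $ax+b$ group it gives $\beta_G(t)=t^3$ and $\gamma_G(t)=t^4$. We deduce it from estimates valid for all groups. These involve two invariants, neither of which refers to the topology of~$G$.

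\begin{dfn}
Let $\ell(G)$ be the least $\ell$ for which there are subgroups
\begin{equation}\label{eq:chain}
G=G_0\geq H_0\geq G_1\geq\dots\geq H_{\ell-1}\geq G_\ell=\{e\}
\end{equation}
such that $H_j$ has finite index in $G_j$ and $G_{j+1}$ is the commutator subgroup $H_j'$. If there is no such chain, put $\ell(G)=\infty$.

A group $\Gamma$ is \dt{fully residually $G$} if, for each finite subset of $\Gamma$, some homomorphism $\Gamma\to G$ is injective on that subset. Let $\ell_*(G)$ be the supremum of the integers $k$ with the following property: for every $N$, some group which is fully residually $G$ maps onto a direct product of $N$ groups, each of derived length at least~$k$.
\end{dfn}

Thus $\ell(G)=1$ exactly when $G$ is virtually abelian. Since virtual solvability is preserved by extensions, $\ell(G)<\infty$ exactly when $G$ is virtually solvable.

\begin{thm}\label{t:general}
Let $G$ be a locally compact group and let $t>1$.
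\begin{itemize}
\item[(i)] Given a chain \eqref{eq:chain}, put $C=\prod_j[G_j:H_j]$. Then $\beta_G(t)\leq Ct^{2\ell-1}$ and $\gamma_G(t)\leq Ct^{2\ell}$.
\item[(ii)] We have $\beta_G(t)\geq t^{2\ell_*(G)-1}$ and $\gamma_G(t)\geq t^{2\ell_*(G)}$.
\item[(iii)] If $\ell(G)=\infty$, then $\beta_G(t)=\gamma_G(t)=\infty$.
\item[(iv)] If $\ell(G)\geq2$, then $\beta_G(t)\geq t^3$.
\end{itemize}
\end{thm}

Hence $\beta_G(t)$ is of order $t^{2\ell(G)-1}$ whenever $\ell_*(G)=\ell(G)$, and whenever $\ell(G)\in\{1,2,\infty\}$. The infinite case contains the theorem of Choi and Samei. Applied to the group of finitary permutations of a countably infinite set, it also settles their two problems. One might now expect the exponent to be $2\ell(G)-1$ for every group, but this fails at the first remaining value.

\begin{thm}\label{t:example}
There is a countable, discrete, nilpotent group $E$ such that $\ell(E)=3$ and $t^3\leq\beta_E(t)\leq 2t^3$ for all $t>1$.
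\end{thm}

The upper bounds come from Dixmier's averaging argument~\cite{Dix} and localization to cosets (Section~\ref{s:upper}). The lower bounds start from Pisier's factorization theory (Section~\ref{s:factor}). The main work is to show that passing to a commutator subgroup uses up both outer factors of a factorization (Section~\ref{s:lower}). Theorem~\ref{t:example} is proved in Section~\ref{s:example}.

\begin{proof}[Proof of Theorem~\ref{t:exact}, given Theorem~\ref{t:general}]
For the upper bounds, apply (i) to the derived series of $H$. For the lower bounds, we check that $H$ is \dt{discriminating} in the sense of~\cite{BNNN}. This means that any finitely many words in $n$ variables, none of which is a law of $H$, are simultaneously nontrivial at some point of $H^n$.

In case (b), each word vanishes on a proper closed subset of the irreducible space $H^n$. In case (a), the Gleason--Yamabe theorem gives a connected Lie quotient of $H$ in which none of the words is a law, and there each word vanishes on a nowhere dense analytic set. In case (c), none of the words is a law in a suitable finitely generated, torsion-free nilpotent section of $H$. Such a group is unipotent linear in characteristic zero, so (b) applies. In case (d), use a different coordinate for each word.

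It follows that the finitely generated free groups of the variety generated by $H$ are fully residually $H$. For each integer $k\leq\ell$, there is a finitely generated $Q\leq H$ of derived length at least $k$, and each power $Q^N$ is a quotient of one of these free groups. So $\ell_*(G)\geq\ell$, and (ii) finishes the proof.
\end{proof}

\section{Abelian quotients and upper bounds}\label{s:upper}

We need two standard results.

\begin{fact}[\cite{Herz,TT}]
Let $N$ be a closed subgroup of a locally compact group $K$. Restriction $\FA(K)\to\FA(N)$ is a complete quotient map. Its kernel is the closure of the set of functions in $\FA(K)$ whose support is compact and disjoint from~$N$.
\end{fact}

\begin{fact}[\cite{BRS}; see also {\cite[\S2.3]{BLM}}]
The quotient of an operator algebra by a closed two-sided ideal is completely isometrically isomorphic to an operator algebra.
\end{fact}

\begin{lem}\label{l:abelian}
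Let $K$ be an amenable locally compact group, and let $N$ be a closed normal subgroup with $K/N$ abelian. Then $\beta_K(t)\leq t^2\beta_N(t)$ and $\gamma_K(t)\leq t^2\gamma_N(t)$. If $K$ is abelian, then $\beta_K(t)\leq t$ and $\gamma_K(t)\leq t^2$.
\end{lem}

\begin{proof}
Let $q:K\to K/N$ be the quotient map, and let $\phi$ be a representation of $\FA(K)$ on $\cH$ with $\norm{\phi}\leq t$. By Leptin's theorem~\cite{Lep}, $\FA(K)$ has a contractive approximate identity $(e_\alpha)$. For each character $\chi$ of $K/N$, let $\pi(\chi)$ be the weak operator limit of $\phi((\chi\circ q)e_\alpha)$ along a fixed cofinal ultrafilter. Then $\norm{\pi(\chi)}\leq t$ and
\[ \pi(\chi)\phi(f)=\phi(f)\pi(\chi)=\phi((\chi\circ q)f)\qquad(f\in\FA(K)). \]
Consequently $\pi$ is multiplicative, and $\pi(1)$ is an idempotent whose range is the closed span of $\phi(\FA(K))\cH$.

Let $\abs{\xi}^2$ be the average of $\norm{\pi(\chi)\xi}^2$ with respect to an invariant mean on the dual of $K/N$, regarded as a discrete group. Then $\abs{\pi(1)\xi}=\abs{\xi}\leq t\norm{\xi}$ and $\norm{\pi(1)\xi}\leq t\abs{\xi}$. Let $\cH_0$ be the range of $\pi(1)$ with the Hilbert norm $\abs{\cdot}$, and let $\phi_0$ be the restriction of $\phi$ to $\cH_0$. We have $\phi=X\phi_0(\cdot)Y$ with $\norm{X},\norm{Y}\leq t$. Also $\norm{\phi_0}\leq t$, because $\phi$ commutes with~$\pi$.

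On $\cH_0$ the representation $\pi$ is unitary. It is strongly continuous there, since $\chi\mapsto(\chi\circ q)f$ is continuous into $\FA(K)$. Integrating it gives a $*$-representation $\rho$ of $C_0(K/N)$, commuting with $\phi_0$, such that $\rho(u)\phi_0(f)=\phi_0((u\circ q)f)$ for $u\in\FA(K/N)$. If $K$ is abelian, we may take $N=\{e\}$; then $\phi_0=\rho$, so $\gamma_K(t)\leq t^2$. In this case $\FA(K)=L^1(\widehat K)$ is a maximal operator space, so $\beta_K(t)\leq t$.

In general, put $c=\beta_N(t)$, which we may assume to be finite. It is enough to show that $\norm{\phi_0(F)}\leq c$ for each compactly supported $F\in M_n(\FA(K))$ of norm less than~$1$. Fix $x\in K$, and let $I$ be the ideal of functions vanishing on $xN$. Then $\phi_0$ induces a homomorphism of norm at most $t$ from $\FA(K)/I\cong\FA(N)$ into the operator algebra $\overline{\phi_0(\FA(K))}/\overline{\phi_0(I)}$. Hence there is $F_x\in F+M_n(I)$ with $\norm{\phi_0(F_x)}<c$. By the first Fact, we may assume that $F-F_x$ has compact support disjoint from $xN$. Then $F=F_x$ on $q^{-1}(W_x)$ for some open neighbourhood $W_x$ of $q(x)$.

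Choose finitely many nonnegative $u_i\in\FA(K/N)$, supported in sets $W_{x_i}$, whose sum is at most $1$ everywhere and equals $1$ on $q(\operatorname{supp}F)$. Then $F=\sum_i(u_i\circ q)F_{x_i}$, and so
\[ \phi_0(F)=\sum_i\rho(u_i)^{1/2}\phi_0(F_{x_i})\rho(u_i)^{1/2} \]
has norm at most $c$. The same argument, with $F$ measured in the supremum norm, gives the estimate for~$\gamma_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}(i)]
Suppose $H$ is a closed subgroup of finite index $m$ in a locally compact group $K$. Then $\FA(K)$ is the direct sum of the $m$ ideals $1_{xH}\FA(K)$. Each is a copy of $\FA(H)$, and the projections onto them are completely contractive. Hence $\beta_K\leq m\beta_H$ and $\gamma_K\leq m\gamma_H$.

Replace the groups in \eqref{eq:chain} by their closures. The indices do not increase, the quotients $H_j/G_{j+1}$ remain abelian, and all the groups are amenable. Now start at the abelian group $H_{\ell-1}$ and move up the chain, using Lemma~\ref{l:abelian} and the previous paragraph alternately.
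\end{proof}

\section{Factorizations and their outer factors}\label{s:factor}

In this section $\Gamma$ is a countable discrete group and $\lm$ is its left regular representation. Unless stated otherwise, a \dt{measure} on a group is a finitely supported probability measure. We write $\tr$ for the normalized trace on $M_n$, and $\norm{\cdot}_2$ for the corresponding Hilbert--Schmidt norm.

A \dt{coefficient} of a unitary representation $\sigma$ will mean a function $\langle\sigma(\cdot)\xi,\eta\rangle$ with $\norm{\xi},\norm{\eta}\leq1$. For a subgroup $\Lambda\leq\Gamma$, let $\cR(\Lambda)$ be the set of all coefficients on $\Lambda$, that is, the unit ball of $\FS(\Lambda)$. Restriction and extension by zero preserve these balls, so we may regard $\cR(\Lambda)$ as a subset of $\cR(\Gamma)$. Let $\cR_r(\Lambda)$ consist of the coefficients of finite direct sums of representations of dimension at most~$r$.

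Let $\cP_d$ be the set of square-matrix-valued functions on $\Gamma$ of the form
\begin{equation}\label{eq:product}
\Phi(g)=\alpha_0D_1(g)\alpha_1\cdots D_d(g)\alpha_d,
\end{equation}
where the $\alpha_j$ are rectangular scalar contractions and the $D_j$ are diagonal with entries in $\cR(\Gamma)$. Thus $\cP_0$ consists of the constant contractions, and $\cP_d\subseteq\cP_{d+1}$.

The following is obtained by applying Pisier's results to the unitization of $\FA(G)$, with the maximal operator space over $\FA(G)$ as generating subspace.

\begin{fact}[{\cite[Theorem~1.7, Lemma~1.5, Proposition~1.10 and (0.4)]{Pis}}]
Let $F\in M_n(\FA(G))$ satisfy $\sup\{\norm{\phi(F)}:\norm{\phi}\leq t\}<C$. Then $F$ is a finite sum $\sum_{j\geq1}t^{-j}X_j$, where
\begin{itemize}
\item $\norm{\sum_jz^jX_j(g)}\leq C$ for all $g\in G$ and $\abs{z}\leq1$;
\item $X_j/C$ is a product as in \eqref{eq:product}, with $j$ diagonal factors whose entries lie in the unit ball of $\FA(G)$.
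\end{itemize}
\end{fact}

For a finite nonempty set $V\subseteq\Gamma$, let $P_V$ be the projection onto $\ell_2(V)$, and put $U_V(g)=P_V\lm(g)P_V\in M_{\abs{V}}$.

\begin{lem}\label{l:schwarz}
Let $d\geq0$. Suppose that for each $\eps>0$ there are a countable group $\Gamma$ which is fully residually $G$, a function $U$ from $\Gamma$ to the unit ball of some $M_n$, and a finitely supported functional $\Theta$ on $\ell_\infty(\Gamma,M_n)$, such that
\[ \norm{\Theta}\leq1,\qquad\abs{\Theta(U)}\geq1-\eps,\qquad
\abs{\Theta(\Phi)}\leq\eps\ \text{ for all $M_n$-valued }\Phi\in\cP_d. \]
Then $\gamma_G(t)\geq t^{d+1}$. If $U$ can always be taken of the form $U_V$, then $\beta_G(t)\geq t^{d+1}$.
\end{lem}

\begin{proof}
Let $S$ be the support of $\Theta$. For the first assertion, choose a homomorphism $\theta:\Gamma\to G$ which is injective on $S$. Using disjointly supported bump functions, we find $F\in M_n(\FA(G))$ with supremum norm at most $1$ and $F\circ\theta=U$ on $S$.

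For the second assertion, take $\theta$ injective on $V\cup SV$. Choose a unit vector $\xi\in L^2(G)$ such that the vectors $\xi_v=\lm_G(\theta(v))\xi$, for $v\in V\cup SV$, are orthogonal. Put $F(g)=[\langle\lm_G(g)\xi_v,\xi_u\rangle]_{u,v\in V}$. Again $F\circ\theta=U$ on $S$. Now $F$ has norm at most $1$ in $M_n(\FA(G))$, since it corresponds to a compression $\VN(G)\to M_n$.

Let $C$ exceed $\gamma_G(t)$ or $\beta_G(t)$, as appropriate, and apply the Fact to $F$. The polynomial $p(z)=\sum_{j\geq1}z^j\Theta(X_j\circ\theta)$ is bounded by $C$ on the unit disc, and $p(1/t)=\Theta(U)$. Its first $d$ coefficients have modulus at most $C\eps$. Subtracting these terms and applying the Schwarz lemma gives
\[ 1-\eps\leq Cd\eps+C(1+d\eps)\,t^{-d-1}. \]
Letting $\eps\to0$ yields $C\geq t^{d+1}$.
\end{proof}

For a measure $\mu$ on $\Gamma$ and a function $U$ as above, put
\[ c_d(U,\mu)=\sup_{\Phi\in\cP_d}\Bigl\vert\int\tr\bigl(U(g)^*\Phi(g)\bigr)\,d\mu(g)\Bigr\vert. \]
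We use two kinds of $U$. Let $\epsilon=(\epsilon_g)_{g\in\Gamma}$ be independent uniform random signs, and define
\[ \wreg_d(\mu)=\sup_{V}\sup_{x,y\in\Gamma}c_d\bigl(U_V(x\,\cdot\,y),\mu\bigr),
\qquad \wsgn_d(\mu)=\Ex\,c_d(\epsilon,\mu). \]
The symbol $w_d$ stands for either of these. Both are convex in $\mu$ and invariant under left and right translation of $\mu$. For $\Lambda\leq\Gamma$, let $w_d(\Lambda)$ be the infimum of $w_d(\mu)$ over all measures on $\Lambda$. For $d\geq2$, define $\cP_d(\cA,\cA')$ and $w_d(\mu;\cA,\cA')$ by requiring, in \eqref{eq:product}, that $D_1$ has entries in $\cA$ and $D_d$ has entries in~$\cA'$.

\begin{remstar}
If $\wsgn_d(\Gamma)<\eps$, then for suitable $\mu$ and signs $U$, the functional $\Theta(\Phi)=\int\tr(U^*\Phi)\,d\mu$ satisfies the three conditions of Lemma~\ref{l:schwarz}. If $\wreg_d(\Gamma)<\eps$ and $\Gamma$ is amenable, the same holds with $U=U_V$ for a F\o lner set $V$, because $\tr(U_V(g)^*U_V(g))=\abs{V\cap g^{-1}V}/\abs{V}$.
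\end{remstar}

\begin{lem}\label{l:base}
We have $w_0(\Lambda)\leq\abs{\Lambda}^{-1/2}$. If $\Lambda$ is finitely generated and solvable, then $\wsgn_1(\Lambda)\leq(6/\abs{\Lambda})^{1/4}$. For infinite $\Lambda$, both bounds are read as~$0$.
\end{lem}

\begin{proof}
Let $\mu$ be uniform on a finite set $S\subseteq\Lambda$. Each column of $\lm(x)\lm(\mu)\lm(y)$ has length $\abs{S}^{-1/2}$, so $\wreg_0(\mu)\leq\abs{S}^{-1/2}$. Orthogonality of the signs gives the same bound for $\wsgn_0(\mu)$.

A finitely generated solvable group is finite or has an element of infinite order. Accordingly, take $S=\Lambda$, or let $S$ be a long interval in an infinite cyclic subgroup. Then $\abs{S^{-1}S}\leq2\abs{S}$. For $a=\sum_{g\in S}\epsilon_g\delta_g$ we have
\[ \Ex\norm{a}_{{\rm C}^*(\Lambda)}^4\leq\Ex\norm{a^*a}_{\ell_1}^2\leq2\abs{S}\,\Ex\norm{a^*a}_{\ell_2}^2\leq6\abs{S}^3. \]
Scalar members of $\cP_1$ lie in $\cR(\Gamma)$, so $\wsgn_1(\mu)\leq(6/\abs{S})^{1/4}$.
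\end{proof}

The outer factors in \eqref{eq:product} only matter on average. Indeed, if $D_1(g)$ is replaced by any diagonal matrix with entries $y_a$, the resulting $n\times n$ product $Y$ satisfies
\begin{equation}\label{eq:outer}
\norm{Y}_2^2\leq\sum_ap_a\abs{y_a}^2,\qquad\text{where } p_a\geq0\text{ and }\sum_ap_a\leq1.
\end{equation}
Here $np_a$ is the squared length of the $a$th column of $\alpha_0$. The same holds for $D_d$, using the rows of $\alpha_d$. We combine this with a uniform version of the usual mean ergodic argument for weak mixing.

\begin{lem}\label{l:mixing}
Let $\mu$ be a measure on $\Lambda\leq\Gamma$, and let $r\geq1$ and $d\geq2$ be integers. There is a measure $\nu$ on $\Lambda$ such that each $\Phi\in\cP_d$ admits functions $\Phi_x\in\cP_d(\cR_r(\Lambda),\cR_r(\Lambda))$ with
\[ \iint\norm{\Phi(xh)-\Phi_x(h)}_2\,d\mu(h)\,d\nu(x)\leq2r^{-1/2}. \]
Consequently $w_d(\nu*\mu)\leq w_d(\mu;\cR_r(\Lambda),\cR_r(\Lambda))+2r^{-1/2}$.
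\end{lem}

\begin{proof}
The set $\cR(\Lambda)$ is compact under pointwise convergence. For $x\in\Lambda$, let $\Delta_x(f)$ be the squared distance in $L^2(\mu)$ from $f(x\,\cdot)$ to $\cR_r(\Lambda)$. This is a continuous function of $f\in\cR(\Lambda)$, with values in $[0,1]$. By \eqref{eq:outer}, it suffices to find $\nu$ such that $\int\Delta_x(f)\,d\nu(x)<1/r$ for every~$f$.

Fix a symmetric probability distribution $\kappa$ with support $\Lambda$. Given $f=\langle\pi(\cdot)\xi,\eta\rangle$, write $\pi=\pi_1\oplus\pi_2$, where $\pi_1$ is a direct sum of representations of dimension at most $r$, and $\pi_2$ has no nonzero subrepresentation of that kind. Write $f=f_1+f_2$ accordingly. Each translate of $f_1$ is a uniform limit of members of $\cR_r(\Lambda)$, so $\Delta_x(f)\leq\int\abs{f_2(xh)}^2\,d\mu(h)$.

For fixed $h$ we have $\abs{f_2(xh)}^2=\langle\pi_2(x)T_h\pi_2(x)^*\eta_2,\eta_2\rangle$, where $T_h\geq0$ has rank and trace at most $1$. By the spectral theorem, the averages of $\pi_2(x)T_h\pi_2(x)^*$ against $\kappa^{*2n}$ converge in Hilbert--Schmidt norm to an operator $T$ which commutes with $\pi_2$. It is positive and has trace at most $1$. Its nonzero eigenvalues have multiplicity at least $r+1$, so $\norm{T}\leq1/(r+1)$. Therefore
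\begin{equation}\label{eq:ergodic}
\limsup_n\int\Delta_x(f)\,d\kappa^{*2n}(x)\leq\frac1{r+1}\qquad(f\in\cR(\Lambda)).
\end{equation}
If no suitable $\nu$ existed, the Hahn--Banach theorem would give a Borel probability measure $m$ on $\cR(\Lambda)$ with $\int\Delta_x\,dm\geq1/r$ for all $x$. This contradicts \eqref{eq:ergodic} and Fatou's lemma.
\end{proof}

Suppose in addition that $\int\norm{\sigma(h)-1}^2\,d\mu(h)\leq\delta^2$ for all unitary representations $\sigma$ of $\Lambda$ of dimension at most $r$. Then each $f\in\cR_r(\Lambda)$ is within $\delta$ of the constant $f(e)$ in $L^2(\mu)$. Replacing both outer factors by constants gives
\begin{equation}\label{eq:peel}
w_d(\Lambda)\leq w_{d-2}(\mu)+2r^{-1/2}+2\delta.
\end{equation}
This is enough for the infinite case of Theorem~\ref{t:general}, thanks to two results of Thom.

\begin{fact}[{\cite[Corollary~1.2 and Proposition~2.3]{Thom}}]
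Let $r\geq1$. For each $\delta>0$ there is a nontrivial element $g$ of the free group $\bbF_2$ such that $\norm{\sigma(g)-1}\leq\delta$ for all homomorphisms $\sigma:\bbF_2\to U(r)$. There is also an integer $J(r)$ such that each subgroup of $U(r)$ which contains no copy of $\bbF_2$ has an abelian normal subgroup of index at most $J(r)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{t:general}(iii)]
Some countable subgroup $\Gamma\leq G$ is not virtually solvable. Otherwise the finitely generated subgroups would have solvable subgroups of uniformly bounded index and derived length, and so would $G$, which embeds in an ultraproduct of them.

We show that $\wsgn_{2k}(\Gamma)=0$ for all $k$. Lemma~\ref{l:schwarz} then gives $\gamma_G(t)=\infty$, so some $\phi$ of norm at most $t$ is not similar to a $*$-representation. Let $\check\phi$ be its composite with the isometric automorphism of $\FA(G)$ induced by inversion. Brannan and Samei~\cite{BS} proved that $\phi$ is similar to a $*$-representation whenever $\phi$ and $\check\phi$ are both completely bounded. Hence $\beta_G(t)=\infty$ as well.

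\smallskip\noindent{\it Case 1: $\Gamma$ contains $\bbF_2$.}
The element $g$ in the Fact, together with a conjugate which does not commute with it, freely generates a free group. Transporting a given measure on $\bbF_2$ to this subgroup leaves $\wsgn_{d-2}$ unchanged, and allows us to make $\delta$ in \eqref{eq:peel} as small as we please. So $\wsgn_d(\bbF_2)\leq\wsgn_{d-2}(\bbF_2)$, and Lemma~\ref{l:base} finishes this case.

\smallskip\noindent{\it Case 2: $\Gamma$ does not contain $\bbF_2$.}
We first prove, by induction on $k$, that for each $\eps>0$ there is $N(k,\eps)$ with the following property: if $\Lambda\leq\Gamma$ maps onto a product of $N(k,\eps)$ nonabelian finite simple groups, then $\wsgn_{2k}(\Lambda)\leq\eps$. For $k=0$ use Lemma~\ref{l:base}.

For $k\geq1$, choose $r$ with $2r^{-1/2}\leq\eps/3$ and put $J=J(r)$. Let $\Lambda$ map onto $S_1\times\dots\times S_n$, where each $S_i$ is a product of $N(k-1,\eps/3)$ such simple groups. We may assume that $\Lambda$ is finitely generated. Let $\Lambda_i$ be the intersection of the groups $H'$, where $H$ runs over the finitely many normal subgroups of index at most $J$ in $\Lambda$ whose image contains $S_i$. The image of $\Lambda_i$ contains $S_i$, since $S_i$ is perfect and the intersection of two normal subgroups contains their commutator. Thus $\wsgn_{2k-2}(\Lambda_i)\leq\eps/3$.

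The image of a normal subgroup of index at most $J$ contains all but at most $\log_2J$ of the simple factors. So each representation of $\Lambda$ of dimension at most $r$ is trivial on all but at most $\log_2J$ of the $\Lambda_i$. Apply \eqref{eq:peel} to the average of nearly optimal measures on $\Lambda_1,\dots,\Lambda_n$, with $\delta^2=4n^{-1}\log_2J$. For large $n$ this completes the induction.

Now fix $r$ and put $\Gamma_0=\Gamma$. Let $N_j$ be the intersection of the normal subgroups of index at most $J(r)$ in $\Gamma_j$, and put $\Gamma_{j+1}=N_j'$. Representations of $\Gamma_j$ of dimension at most $r$ are trivial on $\Gamma_{j+1}$, so \eqref{eq:peel} gives
\[ \wsgn_{2k}(\Gamma)\leq\wsgn_0(\Gamma_k)+2kr^{-1/2}. \]
If the $\Gamma_k$ are infinite for every $r$ and $k$, we are done. Otherwise some quotient $\Gamma_j/N_j$ is not virtually solvable. This quotient embeds in a product of finite groups of bounded order.

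Among its subgroups which are not virtually solvable, choose one, $P$, which embeds in a product of groups of order at most $J_0$, with $J_0$ as small as possible. Passing to a term of the derived series, we may assume that all coordinate images of $P$ are perfect. Then $P$ has infinitely many normal subgroups with nonabelian finite simple quotient. For otherwise their intersection would have finite index, and all its coordinate images would have order less than $J_0$. Hence $P$ maps onto arbitrarily long products of nonabelian finite simple groups, and the statement proved by induction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}(iv)]
By (iii) we may assume that $G$ is virtually solvable. As above, there is a countable subgroup $\Gamma$ which is not virtually abelian; it is amenable. Kaniuth~\cite{Kan} proved that a discrete group whose von Neumann algebra is of type~I is virtually abelian. So the central projection $z_0$ onto the type~II part of $\VN(\Gamma)$ is nonzero. Let $\tau$ be the canonical trace and put $c=\tau(z_0)/2$.

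Fix $r$. Let $I$ be the $*$-ideal of $\Cplx[\Gamma]$ annihilated by all unitary representations of dimension at most $r^2$, and let $z\VN(\Gamma)$ be its weak closure. The standard polynomial identity of $M_{r^2}$ holds in $\Cplx[\Gamma]/I$, and hence in $(1-z)\VN(\Gamma)$. Therefore $z\geq z_0$. By Kaplansky's density theorem there is $a\in I$ with $\norm{\lm(a)}\leq1$ such that $b=a^*a$ satisfies $\tau(b)\geq c$.

Choose a measure $\mu$ with $\sum_s\abs{b(s)}\,\norm{\mu*\delta_s-\mu}_1\leq r^{-1/2}$, and take $\nu$ from Lemma~\ref{l:mixing} with $d=2$. For a finite set $V$, put
\[ Y(g)=P_V\lm(b)\lm(g)^*P_V=\sum_sb(s)\,U_V(gs^{-1})^*,\qquad
\Theta(\Phi)=\frac1{\tau(b)}\int\tr(Y\Phi)\,d(\nu*\mu). \]
We have $\norm{Y(g)}\leq1$. Moreover, $Y(g)=(\lm(a)P_V)^*(\lm(a)\lm(g)^*P_V)$ has normalized trace norm at most $\tau(b)$, so $\norm{\Theta}\leq1$. Since $\tr(Y(g)U_V(g))=\tau(b)\abs{V\cap g^{-1}V}/\abs{V}$, we have $\Theta(U_V)\to1$ along F\o lner sets.

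Let $\Phi\in\cP_2$, with approximants $\Phi_x$. The entries of $\Phi_x$ are linear combinations of coefficients of representations of dimension at most $r^2$, so $\sum_sb(s)\Phi_x(hs)=0$ for all $h$. Hence the expression
\[ \sum_sb(s)\int\tr\bigl(U_V(xhs^{-1})^*\Phi_x(h)\bigr)\,d\mu(h) \]
vanishes if we replace $\mu$ by $\mu*\delta_s$ in the term indexed by $s$. Its modulus is therefore at most $r^{-1/2}$, and $\abs{\Theta(\Phi)}\leq3r^{-1/2}/c$. As $r$ is arbitrary, Lemma~\ref{l:schwarz} applies with $d=2$.
\end{proof}

\section{Direct products and lower bounds}\label{s:lower}

We turn to Theorem~\ref{t:general}(ii). Estimate \eqref{eq:peel} no longer suffices, since many low-dimensional representations may be nontrivial on any given commutator. Instead we turn the outer factors into characters on suitably chosen subgroups. This costs a large constant, which has to be controlled.

Let $\cM_R(\Lambda)$ be the set of coefficients of those finite-dimensional unitary representations of $\Lambda$ which permute the lines of some orthonormal basis, with orbits of size at most $R$. These sets are stable under left and right translation, and under restriction to subgroups.

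The next Fact combines Gasch\"utz's theorem on the Fitting subgroup with the P\'alfy--Wolf bound $\abs{W}^{9/4}$ for the order of a solvable, completely reducible linear group on a finite vector space~$W$.

\begin{fact}[\cite{Pal,Wolf}; see {\cite[\S\S1 and 3]{MW}}]
If $X$ is a finite solvable group with Fitting subgroup $F(X)$, then $\abs{X}\leq\abs{F(X)}^4$.
\end{fact}

The following consequence uses the classical structure of primitive solvable linear groups.

\begin{lem}\label{l:monomial}
If $\Lambda$ is solvable, then $\cR_r(\Lambda)\subseteq\cM_{r^8}(\Lambda)$.
\end{lem}

\begin{proof}
Let $\sigma$ be an irreducible unitary representation of dimension $m$. By Frobenius reciprocity, it suffices to find a subgroup of index at most $m^8$ which has a common eigenvector. Since $\sigma$ is induced from a primitive representation, of dimension $m_1$ say, of a subgroup of index $m/m_1$, we may assume that $\sigma$ is primitive.

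Put $X=\sigma(\Lambda)$, and let $Z$ be the group of scalars in $X$. Any abelian group of unitaries normalized by $X$ consists of scalars, because $X$ permutes its weight spaces. This applies to the identity component of $\overline X$, which is a torus; so $X/Z$ is finite.

Write $F(X/Z)=N/Z$. Then $N$ is nilpotent with centre $Z$. If its class $c$ were at least $3$, the $(c-1)$th term of its lower central series would be abelian, normal in $X$, and not scalar. So $N'\subseteq Z$. Each element of $N\setminus Z$ is then conjugate to a different scalar multiple of itself, and has trace zero. Thus coset representatives of $Z$ in $N$ are orthogonal in $M_m$. This gives $\abs{N/Z}\leq m^2$, whence $\abs{X/Z}\leq m^8$, and $\sigma^{-1}(Z)$ is the required subgroup.
\end{proof}

\begin{lem}\label{l:hitting}
Let $K_1,\dots,K_L$ be subgroups of $\Lambda$ such that every subgroup of index at most $R$ in $\Lambda$ contains one of them. Let $\mu_i$ be a measure on $K_i$, and let $\mu$ be the $L^2$-fold convolution power of $L^{-1}\sum_i\mu_i$. If $d\geq2$ and $\cA\subseteq\cR(\Lambda)$ is stable under left and right translations, then
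\[ w_d(\mu;\cA,\cM_R(\Lambda))\leq L^2\max_iw_d(\mu_i;\cA,\cR_1(K_i))+e^{-L/2}. \]
The same holds with the roles of the two outer factors exchanged.
\end{lem}

\begin{proof}
Put $n=L^2$. Choose independent pairs $(i_j,h_j)$ for $1\leq j\leq n$, where $i_j$ is uniform and $h_j$ has law $\mu_{i_j}$. Then $g=h_1\cdots h_n$ has law~$\mu$.

Let $\Phi\in\cP_d(\cA,\cM_R(\Lambda))$, and let $\langle\sigma(\cdot)\xi,\eta\rangle$ be an entry of $D_d$. Let $E_j$ be the projection onto the span of those basis lines of $\sigma$ which are fixed by $K_{i_j}$. The stabilizer of each line has index at most $R$, so $\Ex E_j\geq L^{-1}1$. Put $Z_n=1$ and $Z_{j-1}=\sigma(h_j)(1-E_j)Z_j$. Telescoping gives
\[ \sigma(g)=Z_0+\sum_{j=1}^n\sigma(h_1\cdots h_j)E_jZ_j. \]
Decomposing every entry of $D_d$ in this way, we obtain $\Phi(g)=\Phi_0+\sum_{j=1}^n\Phi_j$.

The operator $Z_j$ depends only on the pairs with index greater than $j$. Hence $\Ex\norm{Z_{j-1}\xi}^2\leq(1-1/L)\,\Ex\norm{Z_j\xi}^2$, and $\Ex\norm{Z_0\xi}^2\leq e^{-L}$. By \eqref{eq:outer}, the contribution of $\Phi_0$ to $\Ex\tr(U(g)^*\Phi(g))$ has modulus at most $e^{-L/2}$.

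For $j\geq1$, condition on all the random choices except $h_j$. Then $g=xh_jy$ with $x,y\in\Lambda$ fixed. The group $K_{i_j}$ acts by characters on the range of $E_j$. So, as a function of $h_j\in K_{i_j}$, the term $\Phi_j$ belongs to $\cP_d(\cA,\cR_1(K_{i_j}))$. Its conditional contribution is thus bounded by the supremum, over that class, of the correlation with $U(x\,\cdot\,y)$ under $\mu_{i_j}$. This bound does not depend on $\Phi$. Averaging it, summing over $j$, and using the translation invariance of $w_d$ proves the inequality. The argument for $D_1$ is identical.
\end{proof}

To use this lemma we need small families of large subgroups. Let $R\geq2$, and let $(g_1,\dots,g_p)$ be a tuple in a group. For $B\subseteq\{1,\dots,p\}$, a \dt{$B$-product} is the product of the $g_b$ over some subset of $B$, in decreasing order of index. An \dt{$R$-modification} of the tuple is obtained as follows. Choose a set $B$ with $\abs{B}\leq\log_2R$; replace $g_i$ by $e$ if $i\in B$; and replace $g_i$ by $v_i^{-1}g_iu_i$ if $i\notin B$, where $u_i$ and $v_i$ are $B$-products.

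\begin{lem}\label{l:modify}
There are at most $R^{3p}$ such modifications. Every subgroup $H$ of index at most $R$ in $\langle g_1,\dots,g_p\rangle$ contains all the entries of one of them.
\end{lem}

\begin{proof}
The number is at most $2^pR^{2p}\leq R^{3p}$. Given $H$, start with $B=\emptyset$ and consider $i=1,\dots,p$ in turn. Add $i$ to $B$ if, after doing so, the $2^{\abs{B}}$ products still lie in distinct left cosets of $H$. If we cannot, then $g_iuH=vH$ for two current $B$-products $u$ and $v$, and so $v^{-1}g_iu\in H$. At the end $2^{\abs{B}}\leq R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}(ii)]
Let $k\geq0$ be an integer with $k+1\leq\ell_*(G)$. We must show that $\beta_G(t)\geq t^{2k+1}$ and $\gamma_G(t)\geq t^{2k+2}$. By (iii), we may assume that $G$ has a solvable subgroup of finite index~$m$.

Any group which is fully residually $G$ embeds in an ultrapower of $G$, so it has a solvable subgroup of index at most $m$. Also, a subgroup of index at most $m$ in a finite direct product projects onto the product of all but at most $\log_2m$ of the factors. (Adjoin missing factors one at a time; each step at least halves the index.) So, given a large integer $M$, and writing $[M]=\{1,\dots,M\}$ and $\Omega_0=[M]^{2^k}$, we obtain a \emph{solvable} group $\Gamma$, fully residually $G$, and a surjection
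\[ (q_\omega):\Gamma\to\prod_{\omega\in\Omega_0}Q_\omega, \]
where each $Q_\omega$ has derived length at least $k+1$.

\smallskip\noindent{\it Step 1: arrays.}
Consider the dyadic intervals $A\subseteq\{1,\dots,2^k\}$. As the $k$th derived subgroup of $Q_\omega$ is nontrivial, we can choose elements $z_{A,\omega}\in Q_\omega$ such that $z_{A,\omega}=[z_{A_1,\omega},z_{A_2,\omega}]$ whenever $A_1,A_2$ are the two halves of $A$, and $z_{A,\omega}\neq e$ when $A$ is the whole interval.

An \dt{array of level $j$ over $\Omega\subseteq\Omega_0$} is a family of elements $g_{A,i}\in\Gamma$, indexed by the dyadic intervals $A$ of length $2^j$ and by $i\in[M]^A$, such that for all $\omega\in\Omega$,
\[ q_\omega(g_{A,i})=\begin{cases}z_{A,\omega}&\text{if }\omega\vert_A=i,\\ e&\text{otherwise.}\end{cases} \]
It has $p_j=2^{k-j}M^{2^j}$ entries, which we list in some fixed order. By surjectivity there is an array of level $0$ over $\Omega_0$. Fix one, and replace $\Gamma$ by the subgroup it generates, so that $\Gamma$ is countable. We record three properties of arrays.

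\begin{itemize}
\item[(A)] An $R$-modification of an array of level $j$ over $\Omega$ is an array of level $j$ over a subset which omits at most $M^{2^k-2^j}\log_2R$ points of $\Omega$. Indeed, discard each $\omega$ with $\omega\vert_A=i$ for some $(A,i)\in B$. Every remaining $q_\omega$ kills all $B$-products, so its values on the array are unchanged.
\item[(B)] If $j<k$, the commutators $[g_{A_1,i_1},g_{A_2,i_2}]$ form an array of level $j+1$ over the same set.
\item[(C)] An array of level $k$ over $\Omega$ generates a group of order at least $2^{\abs{\Omega}}$, since this group maps onto a product of $\abs{\Omega}$ nontrivial cyclic groups.
\end{itemize}

\noindent{\it Step 2: parameters.}
Fix $\eps\leq1/2$ with $1/\eps$ an integer. Put $C_0=1$, and define
\[ r_j=(C_j/\eps)^2,\qquad R_j=r_j^8,\qquad L_j=R_j^{3p_j},\qquad C_{j+1}=C_jL_j^4. \]
Then $\log r_{j+1}=(1+192p_j)\log r_j$. Hence, as $M\to\infty$ with $k$ and $\eps$ fixed,
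\begin{equation}\label{eq:growth}
\log C_j\leq\log r_j=O(M^{2^j-1})\qquad(0\leq j\leq k).
\end{equation}
Call our array of level $0$ \dt{admissible}. Call an array of level $j+1$ admissible if it arises from an admissible array of level $j$ by two successive $R_j$-modifications, followed by (B). By (A) and \eqref{eq:growth}, only $O(M^{2^k-1})$ points are discarded on the way to any admissible array. So for large $M$, each admissible array is an array over a set with at least $M^{2^k}/2$ points.

\smallskip\noindent{\it Step 3: removing two factors.}
Put $b=0$ if $w=\wreg$, and $b=1$ if $w=\wsgn$. Let $W_j$ be the maximum of $w_{2(k-j)+b}(\Lambda)$ over the groups $\Lambda$ generated by admissible arrays of level $j$. We claim that
\begin{equation}\label{eq:recursion}
W_j\leq3r_j^{-1/2}+L_j^4\,W_{j+1}\qquad(0\leq j<k).
\end{equation}
Fix such a group $\Lambda$, put $d=2(k-j)+b$, and drop the subscript $j$ from $r$, $R$ and $L$. Let $K_1,\dots,K_L$ be the groups generated by the $R$-modifications of the array, with repetitions if necessary. Modifying once more gives subgroups $K_{i1},\dots,K_{iL}$ of $K_i$. By (B), each commutator subgroup $K_{il}'$ contains an admissible array of level $j+1$. So, given $W>W_{j+1}$, there is a measure $\mu_{il}$ on $K_{il}'$ with $w_{d-2}(\mu_{il})\leq W$.

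Characters of $K_{il}$ and of $K_i$ are trivial on $K_{il}'$. Outer factors built from them are therefore constant on the support of $\mu_{il}$, and
\[ w_d\bigl(\mu_{il};\cR_1(K_{il}),\cR_1(K_i)\bigr)\leq W. \]
Lemmas~\ref{l:modify} and~\ref{l:hitting}, applied to the first factor, give measures $\mu_i$ on $K_i$ with
\[ w_d\bigl(\mu_i;\cM_R(K_i),\cR_1(K_i)\bigr)\leq L^2W+e^{-L/2}. \]
Since $\cM_R(\Lambda)$ restricts into $\cM_R(K_i)$, the same lemmas, applied to the last factor, give a measure $\mu$ on $\Lambda$ with
\[ w_d\bigl(\mu;\cM_R(\Lambda),\cM_R(\Lambda)\bigr)\leq L^4W+(L^2+1)e^{-L/2}\leq L^4W+r^{-1/2}. \]
The last inequality holds because $L\geq r^{24}$ and $r\geq4$. Lemmas~\ref{l:monomial} and~\ref{l:mixing} now give $w_d(\Lambda)\leq L^4W+3r^{-1/2}$, which proves \eqref{eq:recursion}.

\smallskip\noindent{\it Step 4: conclusion.}
Iterating \eqref{eq:recursion}, we get
\[ w_{2k+b}(\Gamma)=W_0\leq\sum_{j<k}3C_jr_j^{-1/2}+C_kW_k=3k\eps+C_kW_k. \]
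By (C) and Lemma~\ref{l:base}, $W_k\leq2\cdot2^{-M^{2^k}/8}$ for large $M$, whereas $\log C_k=O(M^{2^k-1})$. So $C_kW_k\to0$ as $M\to\infty$. Thus $\wreg_{2k}(\Gamma)$ and $\wsgn_{2k+1}(\Gamma)$ can be made arbitrarily small, with $\Gamma$ solvable and fully residually $G$. Lemma~\ref{l:schwarz} and the remark preceding Lemma~\ref{l:base} complete the proof.
\end{proof}

\section{Is the upper bound always sharp?}\label{s:example}

The chain \eqref{eq:chain} must serve the whole group at once. To estimate a completely bounded norm, however, one may use a different chain for each irreducible unitary representation. The following example exploits this freedom.

\begin{proof}[Proof of Theorem~\ref{t:example}]
Let $E_n$ be the group of $5\times5$ block upper unitriangular matrices $g=(g_{ij})$ over the field with two elements, with diagonal blocks of sizes $n,1,n,n,1$. Let $E=\bigcup_nE_n$, under the natural inclusions. Write $X_{ij}$ for the additive group of possible $(i,j)$ blocks, regarded as a subgroup of $E$. If $i<j<k$, the commutator of $a\in X_{ij}$ and $a'\in X_{jk}$ is $aa'\in X_{ik}$. The group $E$ is nilpotent, and $X_{15}$ is central. For $g,h\in E'$, direct multiplication gives
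\begin{equation}\label{eq:corner}
[g,h]=g_{13}h_{35}-h_{13}g_{35}\in X_{15}.
\end{equation}
In particular $\ell(E)\leq3$.

Let $H_0$ have finite index in $E$, and let $H_1$ have finite index in $H_0'$. Each $A_i=H_0\cap X_{i,i+1}$ has finite codimension in $X_{i,i+1}$. For a nonzero column $u\in A_4$, the subspace $A_3u\subseteq H_0'$ has finite codimension in $X_{35}$; hence so does $H_1\cap X_{35}$. The pairing of the rows $X_{23}$ with the columns $X_{35}$ is nondegenerate, and these spaces are infinite-dimensional. So there are $y\in A_2$ and $v\in H_1\cap X_{35}$ with $yv=1$. Since $A_1y$ is an infinite subgroup of $H_0'$, there is a nonzero $x\in A_1$ with $xy\in H_1$. The commutator of $xy$ and $v$ is $xyv=x\neq0$. Thus $H_1$ is not abelian, and $\ell(E)=3$. Theorem~\ref{t:general}(iv) gives $\beta_E(t)\geq t^3$.

Finitely supported functions are dense in $\FA(E)$, so it remains to show that $\beta_{E_n}(t)\leq2t^3$ for every $n$. By the factorization theorem for completely bounded maps \cite[Chapter~8]{Pau}, each element of the unit ball of $M_p(\FA(E_n))$ has the form $\alpha_0\bigl(\bigoplus_i\pi_i(\cdot)\bigr)\alpha_1$, with contractions $\alpha_0,\alpha_1$ and irreducible unitary representations $\pi_i$. So we need only prove that $\norm{\phi(\pi)}\leq2t^3$ when $\norm{\phi}\leq t$ and $\pi$ is irreducible. Here $\pi$ is viewed as a matrix over $\FA(E_n)$.

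On the central subgroup $X_{15}\cap E_n$, the representation $\pi$ is a scalar $x\mapsto(-1)^{fx}$, for some row vector $f$. The blocks $g_{12}$ and $g_{15}$ are columns of the same length, so we may define the subgroup $H=\{g\in E_n:fg_{12}=0\}$, of index at most $2$. For $g\in H'$, the block $g_{13}$ is a sum of products $h_{12}\tilde h_{23}$ with $h,\tilde h\in H$; hence $fg_{13}=0$. By \eqref{eq:corner}, $\pi$ is trivial on $H''$.

Thus $Q=\pi(E_n)$ has a metabelian subgroup of index at most $2$, and $\beta_Q(t)\leq2t^3$ by Theorem~\ref{t:general}(i). Finally, $\FA(Q)$ is isometrically a subalgebra of $\FA(E_n)$, and $\pi$ has norm $1$ as a matrix over $\FA(Q)$. Therefore $\norm{\phi(\pi)}\leq2t^3$.
\end{proof}

\section{Further remarks}

\subsection{Two consequences}
The lower bounds for $\gamma_G$ used only scalar functions. So the estimates for $\gamma_G(t)$ in Theorem~\ref{t:exact} also hold for the best constant $C$ such that $\norm{\phi(f)}\leq C\norm{f}_\infty$ whenever $\norm{\phi}\leq t$.

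An isomorphism between two Fourier algebras, as Banach algebras, is induced by a homeomorphism of the groups. It therefore preserves the matrix supremum norms, and it changes the norms of representations by bounded factors. So it preserves the growth exponent of $\gamma_G$. In particular, two connected groups, or two Zariski-connected linear groups, with isomorphic Fourier algebras have the same derived length.

\subsection{Open questions}
We have not determined the growth of $\beta_G$ for every group. The groups left open by Theorem~\ref{t:general} are the virtually solvable ones with $\ell(G)\geq3$ and $\ell_*(G)<\ell(G)$. Theorem~\ref{t:example} shows that $\ell(G)$ alone cannot give the answer for all groups. That example depends on a nondegenerate scalar pairing between infinite-dimensional spaces, which suggests our first question.

\begin{qu}
Is $\beta_G(t)$ of order $t^{2\ell(G)-1}$ for every compact group $G$? What about residually finite groups?
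\end{qu}

We also do not know how large the discrepancy can be.

\begin{qu}
If $\beta_G(t)=O(t^d)$ as $t\to\infty$, is $\ell(G)$ bounded by a function of $d$ alone?
\end{qu}

\begin{thebibliography}{99}

\bibitem{BNNN}
{\sc G.~Baumslag, B.~H. Neumann, H.~Neumann} and {\sc P.~M. Neumann}, {\em On varieties generated by a finitely generated group}, Math. Z., 86 (1964), pp.~93--122.

\bibitem{BLM}
{\sc D.~P. Blecher} and {\sc C.~Le~Merdy}, {\em Operator algebras and their modules}, Oxford University Press, Oxford, 2004.

\bibitem{BRS}
{\sc D.~P. Blecher, Z.-J. Ruan} and {\sc A.~M. Sinclair}, {\em A characterization of operator algebras}, J. Funct. Anal., 89 (1990), pp.~188--201.

\bibitem{BS}
{\sc M.~Brannan} and {\sc E.~Samei}, {\em The similarity problem for Fourier algebras and corepresentations of group von Neumann algebras}, J. Funct. Anal., 259 (2010), pp.~2073--2097.

\bibitem{CS}
{\sc Y.~Choi} and {\sc E.~Samei}, {\em Quotients of Fourier algebras, and representations which are not completely bounded}, Proc. Amer. Math. Soc., 141 (2013), pp.~2379--2388.

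\bibitem{Dix}
{\sc J.~Dixmier}, {\em Les moyennes invariantes dans les semi-groupes et leurs applications}, Acta Sci. Math. (Szeged), 12 (1950), pp.~213--227.

\bibitem{ER}
{\sc E.~G. Effros} and {\sc Z.-J. Ruan}, {\em Operator spaces}, Oxford University Press, New York, 2000.

\bibitem{Eym}
{\sc P.~Eymard}, {\em L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France, 92 (1964), pp.~181--236.

\bibitem{Herz}
{\sc C.~Herz}, {\em Harmonic synthesis for subgroups}, Ann. Inst. Fourier (Grenoble), 23 (1973), pp.~91--123.

\bibitem{Kan}
{\sc E.~Kaniuth}, {\em Der Typ der regul\"aren Darstellung diskreter Gruppen}, Math. Ann., 182 (1969), pp.~334--339.

\bibitem{LSS}
{\sc H.~H. Lee, E.~Samei} and {\sc N.~Spronk}, {\em Similarity degree of Fourier algebras}, J. Funct. Anal., 271 (2016), pp.~593--609. Corrigendum: arXiv:1808.08292.

\bibitem{Lep}
{\sc H.~Leptin}, {\em Sur l'alg\`ebre de Fourier d'un groupe localement compact}, C. R. Acad. Sci. Paris S\'er. A, 266 (1968), pp.~1180--1182.

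\bibitem{MW}
{\sc O.~Manz} and {\sc T.~R. Wolf}, {\em Representations of solvable groups}, Cambridge University Press, Cambridge, 1993.

\bibitem{Pal}
{\sc P.~P. P\'alfy}, {\em A polynomial bound for the orders of primitive solvable groups}, J. Algebra, 77 (1982), pp.~127--137.

\bibitem{Pau}
{\sc V.~Paulsen}, {\em Completely bounded maps and operator algebras}, Cambridge University Press, Cambridge, 2002.

\bibitem{Pis}
{\sc G.~Pisier}, {\em The similarity degree of an operator algebra}, St. Petersburg Math. J., 10 (1999), pp.~103--146. arXiv:math/9706211.

\bibitem{TT}
{\sc M.~Takesaki} and {\sc N.~Tatsuuma}, {\em Duality and subgroups. II}, J. Funct. Anal., 11 (1972), pp.~184--190.

\bibitem{Thom}
{\sc A.~Thom}, {\em Convergent sequences in discrete groups}, Canad. Math. Bull., 56 (2013), pp.~424--433. arXiv:1003.4093.

\bibitem{Wolf}
{\sc T.~R. Wolf}, {\em Solvable and nilpotent subgroups of ${\rm GL}(n,q^m)$}, Canad. J. Math., 34 (1982), pp.~1097--1111.

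\end{thebibliography}

\end{document}
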